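\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Graph factors in randomly perturbed graphs at every minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the threshold for an $H$-factor in $G\cup G(n,p)$, where $\delta(G)\ge\alpha n$, for every graph $H$ and every $\alpha\in(0,1)$. Our main concern is the finite set of transition points $\alpha$, which so far had been treated for cycles and cliques. Elsewhere we give a formula for the threshold, up to a logarithm. At a transition point we prove that there is just one further obstruction: a complete multipartite graph with a sparse graph inside one part.

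We deduce explicit bounds, which recover the known thresholds for cliques. For every $H$ they give the exponent of the threshold for $\min\{\delta(G),\lfloor n/v(H)\rfloor\}$ disjoint copies of $H$. Finally, we exhibit graphs $H$ whose threshold is governed by Tur\'an numbers of theta graphs and the Erd\H{o}s girth conjecture. A closed formula for all transition points would therefore have to resolve degenerate extremal problems.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $H$ be a graph with $h$ vertices and at least one edge. An \emph{$H$-factor} in an $n$-vertex graph consists of $n/h$ vertex-disjoint copies of $H$; when discussing factors we assume $h\mid n$. Two kinds of sufficient condition have been studied in depth. In the binomial random graph $G(n,p)$, Johansson, Kahn and Vu~\cite{JKV} found the exponent of the threshold for every $H$. In dense graphs, Koml\'os~\cite{Kom} showed that the critical chromatic number $\chi_{cr}(H)$ governs the minimum degree forcing an almost spanning tiling. K\"uhn and Osthus~\cite{KO} determined the minimum degree forcing a factor, up to an additive constant.

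The randomly perturbed model of Bohman, Frieze and Martin~\cite{BFM} lies between the two. Let $G_\alpha$ denote an $n$-vertex graph with minimum degree at least $\alpha n$. The \emph{perturbed threshold} $\hat p=\hat p(n,\alpha,H)$ is described as follows.
\begin{enumerate}[label=(\roman*)]
\item $\hat p=O(f)$ if for $p=\omega(f)$ and every $G_\alpha$, asymptotically almost surely (a.a.s.) $G_\alpha\cup G(n,p)$ has an $H$-factor.
\item $\hat p=\Omega(f)$ if for $p=o(f)$ and some $G_\alpha$, a.a.s.\ it has none.
\end{enumerate}

Balogh, Treglown and Wagner~\cite{BTW} determined $\hat p$ for every $H$ when $\alpha$ is small. Han, Morris and Treglown~\cite{HMT} determined it for cliques, except at the values of $\alpha$ where it jumps. These values turned out to be the most delicate. B\"ottcher, Parczyk, Sgueglia and Skokan proved that $\hat p(n,1/\ell,C_\ell)=\log n/n$, first for triangles~\cite{BPSS1} and then for all cycles~\cite{BPSS2}. Antoniuk, Kam\v{c}ev and Reiher~\cite{AKR}, and the same authors with Tukara~\cite{AKRT}, settled the jumps for cliques, where new intermediate exponents appear. Here we treat every $H$ and every $\alpha$.

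We need three notions of density. For real $d\ge1$, a graph $F$ is \emph{$d$-sparse}, \emph{nearly $d$-sparse} or \emph{$d$-light} if every non-empty $U\subseteq V(F)$ satisfies, respectively,
\[
e(U)\le d(|U|-1),\qquad e(U)\le d(|U|-1)+1,\qquad e(U)\le d|U|.
\]
Let $d_1(F)$ and $d_*(F)$ be the least $d\ge1$ with the first and the second property. Put
\[
\Phi_F(n,p)=\min_{\emptyset\ne U\subseteq V(F)}n^{|U|}p^{e(U)}.
\]
At $p=n^{-1/d}$ the three properties say that $\Phi_F$ is at least $n$, $np$ and $1$.

Given $\alpha\in(0,1)$, put $b=1-\alpha$ and write $1=(r-1)b+s$ with $r\ge2$ an integer and $0<s\le b$. Let $a=(b,\dots,b,s)\in\mathbb R^r$. A \emph{colouring} is an arbitrary map $V(tH)\to[r]$, where $tH$ consists of $t\ge1$ disjoint copies of $H$. Its \emph{classes} are the $r$ induced subgraphs, possibly empty, and its \emph{profile} is the vector of their orders. It is $d$-sparse or $d$-light if all its classes are.

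\begin{definition}\label{def:adm}
Put $\omega_k=k/(k-1)$ for $2\le k<h$, and $\omega_h=1$. A number $d\ge1$ is \emph{admissible} for $(H,\alpha)$ if the following hold.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $H$ has a $d$-sparse colouring whose last class has at most $sh$ vertices.
\item\label{A2} The profiles of the $d$-light colourings of $H$ generate the lattice $\{z\in\ZZ^r:h\mid\sum z_i\}$.
\item\label{A3} Let $\omega_{k_1}+\omega_{k_2}\le1/\alpha$. Consider the partitions $V(H)=V_1\cup V_2$ for which deleting the edges of some $d$-light subgraph separates $V_1$ from $V_2$ and leaves chromatic number at most $k_i$ on $V_i$. Then the resulting numbers $|V_1|$ have greatest common divisor $1$.
\end{enumerate}
Let $d(H,\alpha)$ be the least admissible number. We call $\alpha$ a \emph{transition point} if no $d(H,\alpha)$-sparse colouring of $H$ has fewer than $sh$ vertices in its last class.
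\end{definition}

Condition~\ref{A1} is the analogue of Koml\'os's space condition, and the other two are analogues of the divisibility conditions of K\"uhn and Osthus. At a transition point $sh$ is an integer and $r\le h$, so there are finitely many such points.

At a transition point, a \emph{model graph} is defined as follows. Take $n$ divisible by $h(r-1)$ and an integer $1\le m\le sn$. Form the complete $r$-partite graph with parts of sizes
\[
bn+m,\ bn,\ \dots,\ bn,\ sn-m,
\]
and add a graph of minimum degree at least $m$ inside the first part. The result has minimum degree at least $\alpha n$. Our main theorem says that model graphs are the only obstruction not accounted for by Definition~\ref{def:adm}.

\begin{theorem}\label{thm:main}
Let $H$ be a graph, $\alpha\in(0,1)$ and $d=d(H,\alpha)$. If $d>1$, then $\hat p=\Omega(n^{-1/d})$. Moreover, in each of the following cases there is $C>0$ such that, for every $G_\alpha$, a.a.s.\ $G_\alpha\cup G(n,Cp)$ has an $H$-factor.
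\begin{enumerate}[label={\rm(\alph*)}]
\item $\alpha$ is not a transition point and $p=n^{-1/d}\log n$.
\item $\alpha$ is a transition point, $p\ge n^{-1/d}\log n$ is non-increasing with $np$ non-decreasing, and for every model graph $G$, a.a.s.\ $G\cup G(n,p)$ has an $H$-factor.
\end{enumerate}
\end{theorem}

When $d=1$, Koml\'os's construction~\cite{Kom} still gives $\hat p=\Omega(1/n)$ for $\alpha<1-1/\chi_{cr}(H)$. We do not study thresholds below $1/n$, and we do not decide when the logarithm is needed.

Now we turn to explicit bounds. Let $\alpha$ be rational, and let $e_i$ denote the unit vectors. A \emph{tilt} is a colouring of some $tH$ with profile $th\,a+\mu(e_1-e_r)$, where $\mu$ is a positive integer. Tilts are what a factor uses to absorb the excess $m$ of a model graph. Let $d^-$ be the least $x\ge1$ for which some tilt has all classes nearly $x$-sparse. Let $d^+$ be the least $x\ge1$ for which some tilt has its first class nearly $x$-sparse and its other classes $x$-sparse.

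\begin{theorem}\label{thm:explicit}
Let $H$ be a graph, $\alpha\in(0,1)$ rational and $d=d(H,\alpha)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\hat p=O(n^{-1/d}\log n+n^{-1/d^+})$. If $d^->1$, then $\hat p=\Omega(n^{-1/d^-})$.
\item If $\alpha$ is a transition point, then the threshold drops by a power of $n$ at $\alpha$ itself: there are $x<y$ with $\hat p(n,\alpha,H)=O(n^{-y})$ and $\hat p(n,\alpha',H)=\Omega(n^{-x})$ for all $\alpha'<\alpha$.
\end{enumerate}
\end{theorem}

For example, let $H=K_h$ and $\alpha=1-u/h$ with $2\le u<h$. Then $d=u/2$; for \ref{A2} and~\ref{A3}, note that a $K_{u+1}$ and a $K_u$ sharing a vertex form a $(u/2)$-light graph. Also $d^-=d^+=d_*(K_{u+1})=(u^2+u-2)/(2u)$. So we recover the thresholds of~\cite{AKR,AKRT} for $u\ge3$, and their upper bound $\log n/n$ for $u=2$.

For arbitrary $H$ and $\alpha=\sigma/h\le1/2$ with $\sigma$ an integer, both $d^-$ and $d^+$ are minima over colourings of $H$ with fewer than $\sigma$ vertices in the second class. Hence they coincide whenever $\sigma\le2d^-+1$, and in particular for $\sigma\le3$. The case $\sigma=1$ extends the main theorem of~\cite{BPSS2} from cycles to all graphs.

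\begin{theorem}\label{thm:copies}
Let $H$ be a graph, $d_0=\min_v d_1(H-v)$ and $d_*=d_*(H)$. There is $C>0$ such that for every $n$-vertex graph $G$ and
\[
p\ge C\bigl(n^{-1/d_0}\log n+n^{-1/d_*}\bigr),
\]
a.a.s.\ $G\cup G(n,p)$ contains $\min\{\delta(G),\lfloor n/h\rfloor\}$ disjoint copies of $H$. If $\max\{d_0,d_*\}>1$, this fails for $p=o(n^{-1/\max\{d_0,d_*\}})$. In particular, $\hat p(n,1/h,H)=\Theta(n^{-1/d_*})$ whenever $d_*>d_0$.
\end{theorem}

Table~\ref{tab} shows the outcome for $\Delta$-regular, $\Delta$-edge-connected graphs, all of whose proper induced subgraphs are $(\Delta/2)$-sparse.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$\alpha$&$0<\alpha<1/h$&$\alpha=1/h$&$1/h<\alpha<2/h$\\ \hline
$\hat p$&$n^{-2(h-1)/(\Delta h)}$&$n^{-2(h-1)/(\Delta h-2)}$&$n^{-2/\Delta}$, up to a factor $\log n$\\ \hline
\end{tabular}
\smallskip
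\caption{Thresholds for $\Delta$-regular, $\Delta$-edge-connected $H$ with $\Delta\ge3$. The first entry is from~\cite{BTW}.}\label{tab}
\end{table}

In general $d^-<d^+$, and we do not obtain a closed formula. The next result explains the difficulty. Let $\theta_k$ consist of two vertices joined by $3k$ internally disjoint paths of length $k$.

\begin{theorem}\label{thm:turan}
For every $k\ge3$ there is a graph $H$ with a transition point $\alpha$ such that the following hold for all $\gamma\in(0,1]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\operatorname{ex}(n,\theta_k)=O(n^{1+\gamma})$, then $\hat p=O(n^{-1+\gamma/3})$.
\item If $\operatorname{ex}(n,\{C_3,\dots,C_{2k}\})=\Omega(n^{1+\gamma})$, then $\hat p=\Omega(n^{-1+\gamma/3})$.
\end{enumerate}
\end{theorem}

By a theorem of Faudree and Simonovits~\cite{FS}, (a) applies with $\gamma=1/k$. For $k\in\{3,5\}$ so does (b), by generalised polygons~\cite{Ben}, and then $\hat p=\Theta(n^{-1+1/(3k)})$. For other $k$, a smaller threshold would refute the Erd\H{o}s girth conjecture. A matching lower bound would show that the Faudree--Simonovits exponent is optimal for $3k$ paths. For large $k$ this is, to our knowledge, known only for many more paths~\cite{Con}.

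All our upper bounds come from one embedding result. Its hypothesis isolates what has to be done inside the sparse part.

\begin{definition}\label{def:support}
Let $\alpha$ be rational. The function $p=p(n)$ \emph{supports tilts} if there is a finite set $\cT$ of tilts such that for every $K$ there are $\zeta,C>0$ with the following property. Let $G$ have between $bn/2$ and $n$ vertices, with $\log n\le m\le\delta(G)\le\Delta(G)\le\zeta n$, and add random edges to $G$ with probability $Cp$. Then a.a.s.\ there is a tilt in $\cT$, with classes $F_1,\dots,F_r$, such that the resulting graph contains $Km$ disjoint copies of $F_1$, and $\Phi_{F_i}(n,p)\ge m/C$ for $2\le i\le r$.
\end{definition}

\begin{theorem}[Embedding Theorem]\label{thm:embed}
Let $\alpha$ be rational, let $d$ be admissible for $(H,\alpha)$, and let $p\ge n^{-1/d}\log n$ support tilts. Then there is $C>0$ such that, for every $G_\alpha$, a.a.s.\ $G_\alpha\cup G(n,Cp)$ has an $H$-factor.
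\end{theorem}

The main new probabilistic ingredient is the following.

\begin{theorem}[Sublinear Theorem]\label{thm:sub}
For every graph $F$ and every $K$ there are $\zeta,C>0$ such that the following holds. If $G$ has $n$ vertices, $1\le m\le\delta(G)\le\Delta(G)\le\zeta n$ and $p\ge Cn^{-1/d_*(F)}$, then $G\cup G(n,p)$ contains $Km$ disjoint copies of $F$ with probability $1-O(1/m)$.
\end{theorem}

Results of this type were proved for cycles in~\cite{BPSS1,BPSS2} and for cliques in~\cite{AKR}. For cycles they require $p\ge C\log n/n$, and \cite{BPSS2} asks whether the logarithm is necessary. Since $d_*(C_\ell)=1$, it is not in the setting of Theorem~\ref{thm:sub}.

Section~\ref{sec:embed} proves the Embedding Theorem by way of a fractional Stability Theorem. Section~\ref{sec:sub} proves the Sublinear Theorem, and Section~\ref{sec:deduce} deduces the remaining results.

\section{Proofs of the Stability and Embedding Theorems}\label{sec:embed}

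We use the degree form of the regularity lemma and the standard slicing and counting lemmas; see~\cite{KS}. Random edges are exposed in a bounded number of independent rounds, which only affects constants.

\subsection{Probabilistic tools}

The first lemma is a weighted version of a standard packing estimate; compare~\cite[Theorem~3.29]{JLR}.

\begin{lemma}\label{lem:pack}
Let $\Gamma$ be a fixed graph and $\mathcal A$ a set of injections $V(\Gamma)\to[n]$. Let $\nu$ be the largest number of members of $\mathcal A$ that have disjoint images and map $\Gamma$ into $G(n,p)$. Then $\operatorname{Var}\nu\le e(\Gamma)\EE\nu$. If some random $\varphi\in\mathcal A$ satisfies
\[
\PP(\varphi|_U=\psi)\le p^{e(U)}/M\qquad\text{for all $\emptyset\ne U\subseteq V(\Gamma)$ and all $\psi$},
\]
then $\nu\ge cM$ with probability $1-O(1/M)$, where $c>0$ depends only on $v(\Gamma)$.
\end{lemma}

\begin{proof}
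Resampling an edge decreases $\nu$ by at most one, and does so only if the edge belongs to a fixed optimal family. The Efron--Stein inequality gives the variance bound.

Put $w=v(\Gamma)$ and $\lambda=M/(2(w+1)^w)$. Independently retain each $\phi\in\mathcal A$ that maps $\Gamma$ into $G(n,p)$ with probability $\lambda\PP(\varphi=\phi)p^{-e(\Gamma)}\le1$. On average $\lambda$ maps are retained. Distinct maps $\phi,\phi'$ are both retained with probability at most $\lambda^2\PP(\varphi=\phi)\PP(\varphi=\phi')p^{-e(U)}$, where $U=\phi^{-1}(\operatorname{im}\phi')$. Given $\phi'$, there are at most $(w+1)^w$ choices for $U$ and $\phi|_U$. So the expected number of intersecting retained pairs is at most $\lambda^2(w+1)^w/M=\lambda/2$. Hence $\EE\nu\ge\lambda/2$, and Chebyshev's inequality finishes the proof.
\end{proof}

If $|\mathcal A|=\Omega(n^{v(\Gamma)})$, a uniformly chosen $\varphi$ gives $M=\Omega(\Phi_\Gamma)$. In the other direction $\EE\nu\le\Phi_\Gamma$, so
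\begin{equation}\label{eq:tail}
\PP\bigl(G(n,p)\text{ has $x$ disjoint copies of }\Gamma\bigr)=O(1/x)\qquad\text{if }x\ge2\Phi_\Gamma(n,p).
\end{equation}

A random injection is \emph{$q$-vertex-spread}~\cite{PSSS} if any $k$ distinct points take prescribed values with probability at most $q^k$. We use this case of the spread blow-up lemma of Nenadov and Pham.

\begin{lemma}[\cite{NP}]\label{lem:blow}
For every graph $J$ and $\beta>0$ there is $\eps>0$ with the following property. Let $(X_v)_{v\in V(J)}$ be disjoint sets of large size $N$, with $(X_u,X_v)$ an $(\eps,\beta)$-super-regular pair for each $uv\in E(J)$. Then there is an $O(1/N)$-vertex-spread random embedding of $N$ disjoint copies of $J$ that sends the copies of $v$ to $X_v$.
\end{lemma}

The next lemma is a rooted form of the usual passage from vertex-spread to edge-spread measures~\cite{KMP,PSSS}.

\begin{lemma}\label{lem:spread}
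Let $\Gamma$ be a $d$-sparse graph whose components have at most $h$ vertices and contain at most one \emph{root} each. Let $\varphi\colon V(\Gamma)\to[n]$ be a random injection that is deterministic on the roots and $O(1/n)$-vertex-spread elsewhere. For large $C$, a.a.s.\ $G(n,Cn^{-1/d}\log n)$ contains $\phi(\Gamma)$ for some possible value $\phi$ of $\varphi$.
\end{lemma}

\begin{proof}
Let $S$ be a graph on $v$ vertices of $[n]$, none isolated, with $c$ components. Suppose that $c'$ of them contain the image of a root. If $S\subseteq\varphi(\Gamma)$ is possible, then $e(S)\le d(v-c)$. There are at most $n^{c-c'}h^v$ choices for $\varphi^{-1}|_{V(S)}$, each with probability $O(1/n)^{v-c'}$. Hence $\PP(S\subseteq\varphi(\Gamma))\le q^{e(S)}$ for some $q=O(n^{-1/d})$. Frankston, Kahn, Narayanan and Park~\cite{FKNP} proved that, for any random graph on $[n]$ satisfying this inequality for all $S$, a.a.s.\ $G(n,C'q\log n)$ contains one of its possible values, where $C'$ is an absolute constant.
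\end{proof}

\subsection{Stability Theorem}

The following is a relative of the stability versions of Koml\'os's theorem in~\cite{HHP,AKRT}. As in~\cite{HHP} we use duality. The feature we need is that all vectors near the constant vector can be represented.

\begin{theorem}[Stability Theorem]\label{thm:stab}
Let $0<s\le b$, let $L=(q-1)b+s\le1$ with $q\ge1$ an integer, and let $\eta>0$. For all small $\xi>0$ the following holds. Let $R$ be a graph whose vertices have equal weights, with total weight $L\pm\xi$. Suppose that the non-neighbours of each vertex, itself included, have weight at most $b+\xi$, and that every set of weight at least $b-\eta$ spans an edge. Then every $w\in[1-\xi,1+\xi]^{V(R)}$ is a non-negative combination of vectors $b(e_{u_1}+\dots+e_{u_{q-1}})+se_{u_q}$, where $u_1,\dots,u_q$ form a clique.
\end{theorem}

\begin{proof}
Otherwise Farkas' lemma gives $y$ with $y\cdot w<0$ whose product with each of these vectors is non-negative. Arrange the vertices in increasing order of $y$ as consecutive half-open intervals starting at $0$, with lengths equal to their weights. Then $y$ becomes a non-decreasing step function. Write $(a_1,\dots,a_q)=(b,\dots,b,s)$ and $\kappa=\min\{\eta,s\}/2$. Put
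\[
y_i=y\bigl((i-1)(b+\xi)\bigr),\quad z_i=y(a_1+\dots+a_i-\kappa),\quad S=\sum_i a_iy_i,\quad D=\sum_i(z_i-y_i).
\]
Note that $z_i\ge y_i$. Any $i-1$ vertices have a common neighbour at a position at most $(i-1)(b+\xi)$. Choosing a clique greedily therefore shows that $S\ge0$.

Replace $y$ by $\min\{y,z_q\}$. This preserves $y\cdot w<0$ and affects none of the cliques we use. As $y_1<0\le z_q$, we may scale so that $z_q-y_1=1$, and then $|y|\le1$. Comparing $y$ with $y_i$ on the $i$th block of length $a_i$, and with $z_i$ on the final segment of length $\kappa$ of that block, we get
\[
S+\kappa D\le\int y+O(\xi)\le O(\xi).
\]
Thus $S$ and $D$ are $O(\xi/\kappa)$.

Fix $i<q$ and choose $u_1,\dots,u_{i-1}$ greedily. Their common neighbours at positions at most $ib-\kappa$ have weight at least $b-\eta$, and so span an edge $u_iu_{i+1}$. Completing the clique greedily gives
\[
0\le S+a_i(z_i-y_i)-a_{i+1}(y_{i+1}-z_i).
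\]
Hence $y_{i+1}-z_i\le(S+D)/s$. It follows that $1=D+\sum_{i<q}(y_{i+1}-z_i)\le O(\xi/(\kappa s))$, which is false for small $\xi$.
\end{proof}

\subsection{Embedding Theorem}

Suppose $H$ has a $d$-sparse colouring with $\sigma\le sh$ vertices in its last class, and put $b'=(1-\sigma/h)/(r-1)\ge b$. Permuting the classes and taking disjoint unions produces the normalised profiles with one entry $\sigma/h$ and all other entries $b'$. It also produces their rational convex combinations, which are all rational $x$ with $\sum x_i=1$ and $\max x_i\le b'$. So for rational $\alpha$ there is a $d$-sparse colouring $Q$ of a multiple of $H$ with profile $|Q|a$. Following Koml\'os we call it the \emph{bottle}. Moreover,
\begin{equation}\label{eq:tilt}
\text{if $\sigma<sh$, then there is a $d$-sparse tilt.}
\end{equation}

We now prove Theorem~\ref{thm:embed}. Let $G=G_\alpha$, so that each vertex has at most $bn$ non-neighbours, itself included. Take $\cT$ from Definition~\ref{def:support}, and choose $K$ large in terms of $H$, $Q$ and $\cT$. Choose
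\[
\eta_0\ll\eta_1\ll\dots\ll\eta_{r+1}\ll\zeta\ll1/K,
\]
where Definition~\ref{def:support} applies with $3\zeta$ in place of $\zeta$.

Apply that definition to a typical $G(n,10\log n/n)$ with $m=\lceil\log n\rceil$. All edges are then random, with total probability $O(p)$. So \eqref{eq:tail} shows that
\begin{equation}\label{eq:lighttilt}
\text{some tilt in $\cT$ has $\Phi_{F_i}(n,p)=\Omega(\log n)$ for all $i\in[r]$.}
\end{equation}

\smallskip\noindent\emph{Step 1: almost independent sets.}
This step follows the partitions in~\cite{AKR,AKRT}. Call a set \emph{$\eta$-empty} if it has at least $(b-\eta)n$ vertices and spans at most $\eta n^2$ edges. Let $j\le r+1$ be maximal such that there are disjoint $\eta_j$-empty sets $B_1^0,\dots,B_j^0$. Then $j\le r$, with equality only if $s=b$. Put $q=r-j$, $\eta=\eta_j$ and $\eta^+=\eta_{j+1}$. The hierarchy leaves room for constants
\[
\eta\ll1/k\ll\eps\ll\rho\ll\lambda\ll\beta\ll\xi\ll\eta^+,
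\]
where $k$ bounds the number of clusters produced in Step~2.

Let $B_i$ be the set of vertices with at most $\zeta n$ neighbours in $B_i^0$. These sets are disjoint by the degree condition. Let $A$ consist of the remaining vertices. Counting the non-edges at $B_i^0$ shows that $|B_i^0|=(b\pm O(\eta))n$ and that at most $3\eta n^2$ non-edges leave $B_i^0$. Hence $|B_i\triangle B_i^0|=O(\eta n/\zeta)$, and we obtain the following.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $|B_i|=(b\pm\sqrt\eta)n$, and at most $\sqrt\eta n^2$ non-edges leave $B_i$.
\item\label{P2} Each $v\in B_i$ has between $|B_i|-bn$ and $2\zeta n$ neighbours in $B_i$, and at most $2\zeta n$ non-neighbours outside $B_i$.
\item\label{P3} Each $v\in A$ has at least $\zeta n/2$ neighbours in each $B_i$, and $A$ has no $(\eta^+/2)$-empty subset.
\end{enumerate}

If $j<r$, put $B_i^+=B_i$. If $j=r$, distribute the small set $A$ among the $B_i$ to obtain sets $B_i^+$ with $|B_i^+|\le\max\{|B_i|,\lceil bn\rceil\}$. A vertex has \emph{position} $i$ if it lies in $B_i^+$, and position $r$ if it lies in no $B_i^+$. The \emph{imbalance} of a vertex set $S$ is
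\[
\bigl(|S\cap B_i^+|-b|S|\bigr)_{i\le j}.
\]
It lies in a space $I$, which is $\mathbb R^j$ if $j<r$ and the zero-sum subspace of $\mathbb R^r$ if $j=r$.

\smallskip\noindent\emph{Step 2: clusters.}
The \emph{weight} of a vertex set is its size divided by $n$. We construct disjoint clusters of a common size $N$, each inside one of the \emph{sides} $B_1,\dots,B_j,A$, and a graph $R$ on the clusters, with these properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The set $V_0$ of vertices in no cluster has size at most $\rho n$. Adjacent clusters form $\eps$-regular pairs of density at least $2\beta$. Clusters in different sides are adjacent.
\item\label{R2} The non-neighbours of a cluster have weight at most $b+4\beta$. Every set of clusters in $A$ of weight at least $b-\eta^+/2$ spans an edge of $R$.
\item\label{R3} The clusters are partitioned into \emph{groups}, each indexed by $V(Q)$. The clusters of class $i$ lie in $B_i$ if $i\le j$ and in $A$ otherwise. Clusters of different classes in a group are adjacent and form $(\eps,\beta)$-super-regular pairs.
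\end{enumerate}

Suppose $j<r$. Apply the regularity lemma to $G[A]$ with parameters $\eps^2$ and $3\beta$. By the degree condition and \ref{P3}, the reduced graph $R_0$ satisfies \ref{R2}. Theorem~\ref{thm:stab} writes the all-ones vector as a sum over ordered $q$-cliques $J$ of $R_0$, in which $J$ contributes $x_J|Q|(b,\dots,b,s)$. By Carath\'eodory's theorem we may assume that at most $v(R_0)$ of the $x_J$ are non-zero.

Cut each cluster into $D=\lceil10|Q|/\rho\rceil$ equal pieces, which inherit the adjacencies of $R_0$. On each $J$ form $\lfloor Dx_J\rfloor$ partial groups, indexed by the classes $j+1,\dots,r$ of $Q$. At most $|Q|v(R_0)$ pieces are unused. After discarding one partial group, \ref{P1} allows us to complete the others with arbitrary subsets of the $B_i$. If $j=r$, we simply take one group, as large as possible, inside $B_1\cup\dots\cup B_r$.

In both cases, pairs in different sides are almost complete by \ref{P1}, and hence regular. Moving atypical vertices to $V_0$, equally many from each cluster, gives \ref{R1}--\ref{R3}.

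A \emph{standard clique} is an ordered clique $(X_1,\dots,X_r)$ of $R$ with $X_i\subseteq B_i$ for $i\le j$ and $X_i\subseteq A$ otherwise. Let $\cB$ be the set of vectors $|Q|\sum_i a_ie_{X_i}$ over standard cliques. Imbalance extends linearly to $\mathbb R^{V(R)}$. Let $W$ be its kernel, which contains $\cB$ and the all-ones vector. Then
\begin{equation}\label{eq:cone}
\text{every $w\in W\cap[1-\xi,1+\xi]^{V(R)}$ is a non-negative combination of $\cB$.}
\end{equation}
Indeed, if $j<r$, represent the restriction of $w$ to $A$ by Theorem~\ref{thm:stab}. Extend each clique by a random cluster from each $B_i$, chosen with probabilities proportional to $w$. Since $w\in W$, the expectation is $w$. If $j=r$, only this random choice is needed. In particular, $\cB$ spans $W$.

\begin{claim}\label{cl:extend}
Let $S$ be a single vertex of $A$, or a set of at most $K$ vertices of one $B_l$, and let $i$ be its position. For any set $\mathcal O$ of clusters of weight at most $\zeta/8$, there is a standard clique avoiding $\mathcal O$ in which every cluster except possibly $X_i$ contains at least $\beta N$ common neighbours of $S$.
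\end{claim}

\begin{proof}
Call a cluster \emph{poor} if it contains fewer common neighbours. Let $S$ be a vertex of $A$. By \ref{P3}, the clusters in each $B_l$ that are not poor have weight at least $\zeta/2-\rho-\beta$, so we can choose $X_1,\dots,X_j$. The poor clusters have weight at most $b+4\beta$. Choose $X_{j+1},\dots,X_r$ greedily. Since $X_r$ may be poor, each choice has to avoid only $\mathcal O$ and at most $q-1$ sets of weight $b+4\beta$. This leaves weight at least $s/2$.

If $S\subseteq B_i$, then by \ref{P2} the poor clusters outside $B_i$ have weight at most $3K\zeta\ll s$, and the greedy choice works again.
\end{proof}

\smallskip\noindent\emph{Step 3: placements.}
A \emph{placement} is a map $V(tH)\to V(R)$. Its \emph{vector} counts the preimages of each cluster. Its \emph{random part} consists of the edges not mapped to edges of $R$. Given a subset of size $\beta N/2$ in each cluster, the counting lemma provides $\Omega(n^{th})$ injections into these subsets that follow the placement and map all other edges into $G$. The implied constant does not depend on $\eta$.

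If $j<r$, then for each $i\le j$ there is a placement with $d$-sparse random part whose imbalance is a negative multiple of $e_i$. We call it a \emph{reverse tilt}. If $s<b$, place $Q$ on a standard clique with classes $i$ and $r$ exchanged. If $s=b$, then by \ref{R2} the common neighbourhood in $A$ of a $(q-1)$-clique spans an edge. So some standard clique extends by a further cluster in $A$. Place $Q$ on that standard clique and move one vertex of class $i$ to the further cluster.

Let $\cL$ be the set of vectors of those placements of $H$ whose random part $\Gamma$ has $\Phi_\Gamma(n,p)\ge\sqrt{\log n}$. This includes all placements with $d$-light random part.

\begin{claim}\label{cl:lattice}
The set $\cL$ generates the lattice $\Lambda=\{z\in\ZZ^{V(R)}:h\mid\sum z_X\}$. Every element of $\Lambda$ is congruent modulo $\ZZ\cB$ to a non-negative integer combination of $\cL$.
\end{claim}

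\begin{proof}
By \ref{R2}, every edge $XY$ of $R$ lies in an $r$-clique. So $e_X-e_Y\in\ZZ\cL$ by \ref{A2}. If $r\ge3$, then $b<1/2$ and $R$ is connected.

Suppose $r=2$, and consider two components of $R$. Let $k_1,k_2\ge2$ be their clique numbers, truncated at $h$. Every neighbourhood has weight at least $\alpha-5\beta$, so by Tur\'an's theorem the components have weights at least $(\alpha-5\beta)\omega_{k_1}$ and $(\alpha-5\beta)\omega_{k_2}$. As $\beta$ is small, $\omega_{k_1}+\omega_{k_2}\le1/\alpha$. Now \ref{A3} gives members of $\cL$ whose sums on the two components are $(x,h-x)$, for values $x$ with greatest common divisor $1$. By \ref{A1}, $(0,h)$ occurs too. Thus $e_X-e_Y\in\ZZ\cL$ also for $X,Y$ in different components. This proves the first assertion.

Place the tilt from \eqref{eq:lighttilt} on a standard clique, with its classes permuted. If $j<r$, exchanging classes $1$ and $i$ gives imbalance $\mu e_i$. If $j=r$, we obtain every $\mu(e_i-e_l)$. Together with the reverse tilts, this shows that the imbalances of $\cL$ generate $I$ as a cone. They are rational. So for each $z\in\cL$, some non-negative integer combination of $\cL$ that involves $z$ lies in $W$. As $\cB$ spans $W$, a multiple of this combination lies in $\ZZ\cB$. Hence $-z$ is congruent to a non-negative integer combination of $\cL$, and the second assertion follows.
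\end{proof}

\smallskip\noindent\emph{Step 4: reducing the imbalance to $O(1)$.}
Let $(m_i)$ be the imbalance of $V(G)$, whose entries are $O(\sqrt\eta n)$. If $j<r$, it is a sum of \emph{surplus terms} $m_ie_i$ with $m_i>0$, and terms with $m_i\le0$. If $j=r$, it is a sum of surplus terms $x(e_i-e_l)$ with $0<x\le m_i$, at most $r$ for each $i$.

For each $i$ with $m_i>0$, put $m=\lceil\max\{|B_i|-bn,\log n\}\rceil\ge m_i$. By \ref{P2}, after adding random edges with probability $O(\log n/n)$, the graph on $B_i$ a.a.s.\ has all degrees between $m$ and $3\zeta n$. Since $p$ supports tilts, we a.a.s.\ obtain a tilt $(F_1,\dots,F_r)$ and $Km$ disjoint copies of $F_1$ in $B_i$. Reserve these copies, for all $i$. Give each surplus term its own $M=\lfloor Km/r\rfloor$ copies from the corresponding $B_i$.

Treat the surplus terms in turn. Permute the classes of the tilt so that, on a standard clique, its imbalance points in the direction of the current term. Define a random embedding $\varphi$ of the tilt as follows. Choose one of the $M$ copies $S$ uniformly, and take the clique given by Claim~\ref{cl:extend}. Embed the other classes into the unreserved, unused common neighbours of $S$ in their clusters, uniformly subject to all edges between classes lying in $G$.

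Let $\Gamma$ consist of the edges of $F_2,\dots,F_r$. If $U\subseteq V(F_1)$, then $\PP(\varphi|_U=\psi)\le1/M$. Otherwise this probability is at most $C_1n^{-|U'|}$, where $U'=U\setminus V(F_1)$ and $C_1$ does not depend on $\eta$. If $U'$ spans no edge of $\Gamma$, this is at most $1/M$, as $m=O(\sqrt\eta n)$. If it spans an edge, this is at most $(C_2p)^{e_\Gamma(U)}/M$ for large $C_2$, as $\Phi_{F_l}(n,p)=\Omega(m)$ for $l\ge2$.

By Lemma~\ref{lem:pack}, a fresh $G(n,C_2p)$ a.a.s.\ completes at least $cM\ge m$ disjoint copies of the tilt. We keep as many as are needed to match the surplus term up to $O(1)$. Afterwards we release the unused reserved vertices.

From now on we also \emph{plan} copies: we fix their placements, but do not embed them yet. If $j<r$, plan $O(\sqrt\eta n)$ reverse tilts that match the remaining terms up to $O(1)$.

\smallskip\noindent\emph{Step 5: exceptional vertices and divisibility.}
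For each uncovered $v\in V_0$ in turn, plan a bottle on the clique given by Claim~\ref{cl:extend}. In it, $v$ replaces one vertex of the class given by its position, and is called the root. These bottles have imbalance zero. We let $\mathcal O$ consist of the clusters that have already received $8|Q|\rho N/\zeta$ vertices of such bottles. Its weight is at most $\zeta/8$, because $|V_0|\le\rho n$.

Put $N'=\lceil(1-\lambda)N\rceil$. For each cluster $X$, let $w_X$ be $N-N'$ minus the number of vertices used or planned in $X$. Then $w_X=(1\pm\xi/2)\lambda N$. Moreover $w\in\Lambda$, and $w$ has imbalance $O(1)$.

As $\ZZ\cB$ has finite index in $\Lambda\cap W$, the vector $w$ lies in one of boundedly many cosets of $\ZZ\cB$. So Claim~\ref{cl:lattice} gives a sum $z$ of $O(1)$ members of $\cL$ with $w-z\in\ZZ\cB$. By Lemma~\ref{lem:pack} and the counting lemma, we can a.a.s.\ embed the corresponding copies of $H$ disjointly into the unused vertices.

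We claim that $w-z$ is a non-negative integer combination of $\cB$. For any constant integer $T$, \eqref{eq:cone} gives
\[
w-z=\sum_{u\in\cB}(T+x_u)u\qquad\text{with real }x_u\ge0.
\]
The vector $\sum_u(x_u-\lfloor x_u\rfloor)u$ lies in $\ZZ\cB$ and is bounded independently of $T$. It is therefore an integer combination of $\cB$ with coefficients bounded independently of $T$. Taking $T$ large proves the claim. We plan the corresponding bottles.

\smallskip\noindent\emph{Step 6: completing the factor.}
Embed the planned copies one after another into unused vertices. Choose each uniformly among the injections that follow its placement and map all edges outside its random part into $G$. A cluster loses at most $\lambda N\le\beta N/2$ vertices in total. So a copy with $x$ non-root vertices always has $\Omega(n^x)$ choices.

Exactly $N'$ vertices remain in each cluster, and the pairs in \ref{R3} are still $(2\eps,\beta/2)$-super-regular. Apply Lemma~\ref{lem:blow} independently to each group, with $J$ formed by the edges of $Q$ between different classes.

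The resulting random map covers all remaining vertices and is $O(1/n)$-vertex-spread outside the roots. The edges that it does not guarantee to lie in $G$ form a fixed $d$-sparse graph, with at most one root in each component. Lemma~\ref{lem:spread} a.a.s.\ supplies these edges for some value of the map. This completes the $H$-factor.\qed

\section{Proof of the Sublinear Theorem}\label{sec:sub}

We use $G$ for a forest in $F$ and random edges for the rest. There are two competing difficulties. If the edges of $G$ are concentrated on few vertices, these vertices are expensive to use. If $G$ is a union of small dense pieces, vertices in one tree of the forest are strongly correlated. We balance the two by growing the forest adaptively, according to the degrees we encounter.

Put $d=d_*(F)$, and in this section write $p=n^{-1/d}$; the random graph is $G(n,Cp)$. We may assume that $m$ is large. Our aim is to find a spanning forest $T\subseteq F$, possibly with isolated vertices, and a random embedding $\varphi$ of $T$ into $G$ with
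\begin{equation}\label{eq:aim}
\PP(\varphi|_U=\psi)\le\frac{C_F}{m}\min\bigl\{p^{e(U)-e_T(U)},\zeta\bigr\}\qquad\text{for all }U\ne\emptyset\text{ and all }\psi,
\end{equation}
where $C_F$ depends only on $F$. The theorem then follows from Lemma~\ref{lem:pack}, applied to $F-E(T)$ with edge probability $Cp$ and $M=m\min\{C,1/\zeta\}/C_F$.

If $m\le np$, take $T$ without edges and $\varphi$ uniform. Then \eqref{eq:aim} holds because $\Phi_F\ge np$ and $m\le\zeta n$. So suppose that $m=np^{1-\tau}$ with $0\le\tau\le1$.

Take a maximum cut of $G$ and keep $\lceil m/2\rceil$ cut edges at each vertex of the larger side. Then repeatedly delete vertices of degree less than $m/8$. We obtain a bipartite graph $B$ with sides $X,Y$ and $nm/8\le e(B)\le nm$. All its degrees are at least $m/8$, and those in $Y$ are at most $m$. Degrees below refer to $B$.

For $z\in V(B)$ define $\pi(z)\in[0,1-\tau]$ by $\max\{\deg z,m\}=mp^{-\pi(z)}$. Thus $\pi$ vanishes on $Y$. For an edge $xy$ with $x\in X$, put $\kappa(xy)=1-\tau-\pi(x)\ge0$. Let $\lambda(z)=\deg z/e(B)$, which is a probability distribution on each side. Then
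\begin{equation}\label{eq:costs}
\lambda(z)\le\frac{8p^{-\pi(z)}}n,\qquad\lambda(z)\le\frac{8\zeta}m,\qquad\frac{e(B)}{\deg x\,\deg y}\le64p^{-\kappa(xy)}.
\end{equation}

For non-empty $U\subseteq V(F)$ put $f(U)=d(|U|-1)+1-e(U)\ge0$. Let $T$ be a spanning forest of $F$ and $\phi\colon T\to B$ a homomorphism. We call $(T,\phi)$ \emph{good} if for each non-empty $U$ there is $E_U\subseteq E(T)$ such that no component of $T-E_U$ contains two vertices of $U$, and
\begin{equation}\label{eq:good}
g(U):=f(U)+e_T(U)-\sum_{u\in U}\pi(\phi(u))-\sum_{e\in E_U}\kappa(\phi(e))\ge\tau.
\end{equation}

We build such pairs with two moves. To \emph{start} an unplaced vertex, map it to a $\lambda$-random vertex of $Y$. To \emph{attach} it to a placed $F$-neighbour $u$, add the edge between them to $T$ and map it to a uniformly random neighbour of $\phi(u)$.

\begin{claim}\label{cl:game}
Suppose one vertex $u$ of a nearly $d$-sparse graph $F$ has been placed anywhere in $B$. There is a deterministic rule for choosing moves that produces a good pair, whatever the outcomes of the moves are.
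\end{claim}

\begin{proof}
We use induction on $v(F)$. The set $\{u\}$ always satisfies \eqref{eq:good}, as $1-\pi\ge\tau$. If $u$ is isolated and $v(F)>1$, start another vertex and apply induction to $F-u$. Adding $u$ to a set increases $g$ by $d-\pi(\phi(u))\ge0$, so we are done.

Otherwise attach a neighbour $v$ to $u$. Write $\kappa_0=\kappa(\phi(uv))$ and define
\[
f'(U)=f(U)+\mathbf 1[u,v\in U]-\sum_{x\in U\cap\{u,v\}}\pi(\phi(x)).
\]
Up to a modular function, $f'$ is minus the edge count of $F-uv$, so it is submodular. Also
\begin{equation}\label{eq:both}
f'(U)\ge\tau+\kappa_0\qquad\text{if }u,v\in U.
\end{equation}

Choose sets $Z_1,Z_2,\dots$ in turn, where $Z_i$ minimises $f'$ among the non-empty sets disjoint from $Z_1,\dots,Z_{i-1}$. Stop when no such set has $f'<\tau$. By \eqref{eq:both}, no $Z_i$ contains both $u$ and $v$. Apply induction to each $F[Z_i]$, first starting one of its vertices if it contains neither $u$ nor $v$. Finally, start all vertices that are still unplaced.

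Fix $U\ne\emptyset$. Let $J=\{i:U\cap Z_i\ne\emptyset\}$ and $U^+=U\cup\bigcup_{i\in J}Z_i$. Let $E_U$ be the union of the sets $E_{U\cap Z_i}$ given by induction, together with $uv$ if $u,v\in U^+$. This set separates the vertices of $U$. By induction and submodularity,
\begin{align*}
g(U)&=f'(U)+\sum_{i\in J}\bigl(g(U\cap Z_i)-f'(U\cap Z_i)\bigr)-\kappa_0\mathbf 1[u,v\in U^+]\\
&\ge f'(U^+)+\sum_{i\in J}\bigl(\tau-f'(Z_i)\bigr)-\kappa_0\mathbf 1[u,v\in U^+].
\end{align*}
Each term of the last sum is positive. If $u,v\in U^+$, then $g(U)\ge\tau$ by \eqref{eq:both}. Suppose not. If $J\ne\emptyset$, then $f'(U^+)\ge f'(Z_{\min J})$ by the choice of $Z_{\min J}$, and again $g(U)\ge\tau$. If $J=\emptyset$, then $g(U)=f'(U)\ge\tau$ by the stopping rule.
\end{proof}

Fix a forest $T$ and a proper assignment of its vertices to the sides $X,Y$. On the homomorphisms that respect this assignment, let
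\[
P_T(\phi)=\prod_{v}\lambda(\phi(v))\prod_{uv\in E(T)}\frac{e(B)}{\deg\phi(u)\,\deg\phi(v)}.
\]
This is the distribution obtained by choosing any root in each component, placing it according to $\lambda$, and attaching the other vertices. In particular every vertex has law $\lambda$ on its side, different components are independent, and two given vertices collide with probability at most $8/m$.

Start a vertex of $F$ and follow the rule of Claim~\ref{cl:game}. A given pair $(T,\phi)$ is produced with probability $0$ or $P_T(\phi)$. There are boundedly many forests and assignments. So for one of them the good maps have $P_T$-measure at least $2c_F$, for some $c_F>0$. As $m$ is large, the good injective maps have measure at least $c_F$. Let $\varphi$ have law $P_T$ conditioned on being good and injective.

The bound $O(\zeta/m)$ in \eqref{eq:aim} follows from \eqref{eq:costs} by looking at one vertex of $U$. For the other bound, fix $U$, $\psi$ and one of the boundedly many possible sets $E=E_U$. Write $\Pi=\sum_{u\in U}\pi(\psi(u))$. By \eqref{eq:costs} and \eqref{eq:good}, each good $\phi$ extending $\psi$ with $E_U=E$ satisfies
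\[
P_T(\phi)\le64^{v(F)}\,p^{\tau+\Pi-f(U)-e_T(U)}\,P_{T-E}(\phi).
\]
Under $P_{T-E}$ the vertices of $U$ are independent. So the maps extending $\psi$ have $P_{T-E}$-measure at most $(8/n)^{|U|}p^{-\Pi}$. Since $n=p^{-d}$ and $m=p^{1-\tau-d}$, we conclude that
\[
\PP(\varphi|_U=\psi)=O\bigl(p^{d|U|+\tau-f(U)-e_T(U)}\bigr)=O\bigl(p^{e(U)-e_T(U)}/m\bigr).
\]
This proves \eqref{eq:aim}, and with it Theorem~\ref{thm:sub}.\qed

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:turan}}\label{sec:deduce}

We use the following consequence of Chernoff's inequality. For a large constant $C$ and $\log n\le m=o(n)$,
\begin{equation}\label{eq:repair}
\text{if $\delta(G_0)\ge\alpha n-2m$, then a.a.s.\ $\delta\bigl(G_0\cup G(n,Cm/n)\bigr)\ge\alpha n$.}
\end{equation}

\subsection{Lower bounds in Theorems~\ref{thm:main} and~\ref{thm:explicit}(a)}

By monotonicity we may assume $np\ge\log n$. It suffices to find $G_0$ with $\delta(G_0)\ge\alpha n-2np$ such that, for every constant $C$, a.a.s.\ $G_0\cup G(n,Cp)$ has no $H$-factor. Indeed, we can then fix a typical outcome of the random edges in \eqref{eq:repair} and add it to $G_0$. The idea of putting a random graph into the host is due to~\cite{AKR}.

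Let $d=d(H,\alpha)>1$ and $p=o(n^{-1/d})$. Take $d'<d$ very close to $d$. By Markov's inequality, a.a.s.\ $G(n,Cp)$ contains only $d'$-light subgraphs of $H$, and has only $o(n)$ disjoint copies of those that are not $d'$-sparse. One of the conditions in Definition~\ref{def:adm} fails for $d'$.

If \ref{A1} fails, let $G_0$ be complete $r$-partite with part sizes $na+O(1)$. All but $o(n)$ copies in a factor would have at least $\lfloor sh\rfloor+1$ vertices in the last part, which is too small for this.

If \ref{A2} fails, then by symmetry the lattice generated by the $d'$-light profiles does not contain $e_1-e_2$. Take the same $G_0$, moving one vertex between the first two parts if necessary, so that the vector of part sizes lies outside this lattice.

If \ref{A3} fails for $k_1,k_2$, let $G_0$ have two components of orders $n_i\ge\omega_{k_i}\alpha n-O(1)$. The $i$th component is balanced complete $k_i$-partite if $k_i<h$, and complete otherwise. Choose $n_1$ not to be a multiple of the greatest common divisor in \ref{A3}.

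Finally, let $d^->1$, $p=o(n^{-1/d^-})$ and $m=\lfloor np\rfloor$. Let $G_0$ be complete $r$-partite with part sizes $na+m(e_1-e_r)+O(1)$. Call a colouring of $H$ \emph{cheap} if each class $F$ has $d_*(F)<d^-$. No tilt consists of cheap colourings. So $e_1-e_r$ lies outside the rational cone generated by the vectors $z-ha$, where $z$ is a cheap profile.

Applying a separating functional to the part sizes shows that a factor contains $\Omega(m)$ copies that are not cheap. Each contains a subgraph of $G(n,Cp)$ with $v\ge2$ vertices and $e\ge d^-(v-1)+1$ edges. The expected number of such subgraphs is $O(np\cdot n^{v-1}p^{e-1})=o(m)$. So a.a.s.\ there is no factor.\qed

\subsection{Upper bounds in Theorem~\ref{thm:main}}

In case (a), $H$ has a $d$-sparse colouring with fewer than $sh$ vertices in its last class. This, the value of $r$, and \ref{A2} and~\ref{A3} all persist if $\alpha$ is decreased slightly. So we may assume that $\alpha$ is rational. By \eqref{eq:tilt} there is a $d$-sparse tilt. Its classes have $\Phi\ge n$, so $p$ supports tilts by Lemma~\ref{lem:pack}, and Theorem~\ref{thm:embed} applies.

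In case (b) we again show that $p$ supports tilts. Let $z_\chi$ be the profile of a colouring $\chi$ of $H$. Consider the non-negative integer solutions $((n_\chi),\mu)$ of
\[
\sum_\chi n_\chi(z_\chi-ha)=\mu(e_1-e_r).
\]
By Gordan's lemma they form a finitely generated monoid. Let $\cT$ consist of the tilts given by the generators with $\mu>0$. An $H$-factor on the vertex set of a model graph with excess $m'$, coloured by the parts, gives a solution with $\mu=m'$. So it contains $8cm'$ disjoint copies of one tilt from $\cT$, where $c>0$ depends only on $\cT$.

Let $K$, $G$ and $m$ be as in Definition~\ref{def:support}. We perform $\lceil K|\cT|/c\rceil$ rounds. In each we find $\lceil cm\rceil$ new disjoint copies of the first class of some tilt whose other classes have $\Phi=\Omega(m)$. The pigeonhole principle then finishes the proof.

Let $Z$ be the set of vertices used in earlier rounds. Then $|Z|\le K'm$, with $K'$ independent of $\zeta$. Repeatedly delete vertices of degree less than $m/4$ from $G-Z$. If $D$ is the set of deleted vertices, summing their degrees in $G$ gives
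\[
m|D|\le|Z|\zeta n+|D|m/2.
\]
So $|D|\le2K'\zeta n$. For small $\zeta$, the remaining graph $G'$ has at least $bn/4$ vertices.

Choose $n'$ divisible by $h(r-1)$ with $m'=v(G')-bn'\in[m/8,m/4]$. Then $n/5\le n'\le n/b$ and $p(n')\le5p(n)$. Using auxiliary vertices, form the $n'$-vertex model graph that has $G'$ in its first part. Together with $G(n',p(n'))$ it a.a.s.\ has an $H$-factor, and hence $cm$ disjoint copies of one tilt. Their first classes are the copies we want. Their other classes consist of random edges only. By \eqref{eq:tail}, a.a.s.\ these classes have $\Phi(n',p(n'))\ge cm/2$, and hence $\Phi(n,p(n))=\Omega(m)$.\qed

\subsection{The rest of Theorem~\ref{thm:explicit}}

For (a), take a tilt attaining $d^+$ and let $p=n^{-1/d}\log n+n^{-1/d^+}$. The Sublinear Theorem provides the copies of its first class, and its other classes have $\Phi\ge n$. So $p$ supports tilts, and Theorem~\ref{thm:embed} applies.

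For (b), let $d'>d$ be least such that $H$ has a $d'$-sparse colouring with fewer than $sh$ vertices in its last class. For $\alpha'$ slightly below $\alpha$ we have $d(H,\alpha')\ge d'$. So $\hat p(n,\alpha',H)=\Omega(n^{-1/d'})$, and by monotonicity this holds for all $\alpha'<\alpha$.

Put $c_1=(1/d-1/d')/2$ and $c_2=c_1/(2|Q|)$, where $Q$ is the $d$-sparse bottle. Let $p=n^{-1/d'-c}$ with $c>0$ small, so that $p\ge n^{-1/d+c_1}$. It suffices to show that $p$ supports tilts.

For $m\le n^{1-c_2}$, use a $d'$-sparse tilt from \eqref{eq:tilt}. Its classes have $\Phi\ge n^{1-c_2/2}$, so Lemma~\ref{lem:pack} applies.

For larger $m$, use the tilt obtained from $Q$ by moving a vertex $v$ from the last class to the first. Map $v$ to a uniformly random vertex of $G$, and map the rest of $F_1$ to uniformly random distinct neighbours of that vertex. Then
\[
\PP(\varphi|_U=\psi)\le\min\bigl\{(2/m)^{|U|},\,2\zeta/(bm)\bigr\}.
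\]
If $U$ spans $e\ge1$ edges of the $d$-sparse graph $F_1-v$, then $m^{|U|}p^e\ge n^{1+c_1/2}$. So Lemma~\ref{lem:pack} applies with $M=bm/(2\zeta)$. The other classes have $\Phi\ge n$.\qed

\subsection{Theorem~\ref{thm:copies}}

For $\alpha=1/h$ we have $r=2$ and $sh=1$. Hence $d(H,\alpha)\ge d_0$ and $d^-=d^+=d_*$, which gives the lower bound.

Let $x\ge1$ be least such that $H$ is $x$-light. Then $\max\{d_0,x\}$ is admissible. If $x>1$, then $x<d_*$, because $e/v<(e-1)/(v-1)$ for $e>v$. So the stated $p$ gives an $H$-factor when $\delta(G)\ge n/h$, by Theorems~\ref{thm:embed} and~\ref{thm:sub}. By \eqref{eq:repair}, $\delta(G)\ge n/h-h$ is enough.

For general $G$, put $m=\min\{\delta(G),\lfloor n/h\rfloor\}$. Delete fewer than $h$ vertices so that $hm+(h-1)y$ remain, for an integer $y\ge0$. Then add $y$ universal vertices. The new graph has $h(m+y)\in[n-h,2n]$ vertices and minimum degree at least $m+y-h$. After perturbation it a.a.s.\ has an $H$-factor, and at least $m$ copies in this factor avoid the new vertices.\qed

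\subsection{Theorem~\ref{thm:turan}}

A \emph{book} is a copy of $K_{1,1,4}$, and its \emph{spine} consists of its two vertices of degree five. Take a triangle $c_1c_2c_3$. At each $c_i$ attach two otherwise disjoint books whose spines contain $c_i$. Let $H$ be the disjoint union of this graph and $\theta_k$, and let $\alpha=5/h$. Then $r=2$ and $sh=5$.

Let $y,y'$ be the other spine vertices of the books at $c_3$, and let $x$ be a vertex of degree $3k$ in $\theta_k$. We describe colourings by their second class.
\begin{itemize}
\item With $\{x,c_1,c_2,y,y'\}$, both classes are forests.
\item With $\{x,c_1,c_2,c_3\}$, we get a tilt $T_1$ whose first class is a forest.
\item With $\{c_1,c_2,y,y'\}$, we get a tilt $T_2$. Its second class is a forest, and its first class is the disjoint union of $\theta_k$ and a forest.
\end{itemize}
The first two colourings verify \ref{A1} and \ref{A2} for $d=1$. For \ref{A3}, take $V_2$ to be empty or a single vertex of degree two in the bipartite graph $\theta_k$. Thus $d(H,\alpha)=1$.

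The only set of at most three vertices that meets all six books is $\{c_1,c_2,c_3\}$. Hence every colouring with at most four vertices in the second class has a triangle in the second class, or has $\theta_k$ or a book in the first. In particular, $\alpha$ is a transition point.

For (a) we check that $p=n^{-1+\gamma/3}$ supports tilts. Let $C_1$ be a large constant. If $m\le C_1n^\gamma$, use $T_1$, since $\Phi_{K_3}=n^\gamma$ and forests have $\Phi\ge n$. Otherwise use $T_2$. Deleting any $Kv(\theta_k)m$ vertices from $G$ leaves at least $bnm/8>\operatorname{ex}(n,\theta_k)$ edges, if $\zeta$ is small. So we can find $Km$ disjoint copies of $\theta_k$ greedily. Random edges on the remaining vertices supply the forests.

For (b), note that $\gamma\le1/k$ by the Moore bound. Take a graph of girth greater than $2k$ on $\lfloor bn/2\rfloor$ vertices with average degree $D=\Theta(n^\gamma)$. Split vertices so that all degrees are at most $\lceil D\rceil$. This at most doubles the order and does not decrease the girth. Pass to a non-empty subgraph of minimum degree at least $D/8$, and put $m=\lfloor D/16\rfloor$. Take as many disjoint copies of this subgraph as fit into $bn+m$ vertices, and split some vertices evenly in two to reach that order exactly. The resulting graph $G_1$ has girth greater than $2k$ and all degrees between $m$ and $O(m)$. Let $G$ be the model graph with $G_1$ in its first part.

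Let $p=o(n^{-1+\gamma/3})$. A factor in $G\cup G(n,p)$ has at least $m/5$ copies with at most four vertices in the second part. Each of them yields a triangle of $G(n,p)$, or a copy of $\theta_k$ or $K_{2,4}$ in the first part. The expected number of triangles is $o(m)$.

Let $F\in\{\theta_k,K_{2,4}\}$ have $v$ vertices and $e$ edges. All cycles of $F$ have length at most $2k$, so in any copy of $F$ the edges of $G_1$ form a forest. As $np\le m$, the expected number of copies is
\[
O\Bigl(\max_{i\le v-1}n^{v-i}m^ip^{e-i}\Bigr)=O\bigl(m\cdot nm^{v-2}p^{e-v+1}\bigr).
\]
Now $m=O(n^{1/k})$ and $p\le n^{-1+1/(3k)}$. For $\theta_k$ the second factor is $nm^{3k(k-1)}p^{3k-1}=O(n^{-1/(3k)})$. For $K_{2,4}$ it is $nm^4p^3=O(n^{-1/3})$. So a.a.s.\ there are only $o(m)$ such copies, and there is no $H$-factor.\qed

\end{document}
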